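\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tc}{\tilde c}
\newcommand{\td}{\tilde d}
\newcommand{\tm}{\tilde m}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Renormalisation of Cannings processes at finite order]{Renormalisation of hierarchical Cannings processes at finite order, with sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchical Cannings process describes a multi-type population on the hierarchical group of order $N$, with migration and reshuffling-resampling in blocks of all sizes. Greven, den Hollander, Kliem and Klimovsky proved that, for a fixed level $k$, its $k$-block averages converge to a McKean-Vlasov process as $N\to\infty$.

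We prove a renormalisation theorem in which no limit is taken. For all $N$, all $k$, all coefficients and all initial states, the field of $k$-block averages is close to another hierarchical Cannings process, obtained by iterating an explicit map on the parameters. The error in the law of $n$ individuals, sampled at arbitrary places and times, is at most $Cn^4\ve_k$, where $C$ is an absolute constant and $\ve_k\le 1/(N-1)$ is explicit. No Markovian description of the block averages achieves an error below $\ve_k/60$. Seen from $j$ levels higher up, the error tends to zero as $j\to\infty$, uniformly in all parameters.

As a consequence, the hierarchical mean-field limit holds with rate $1/N$, and this rate is optimal. Under a mild regularity condition the limit is uniform in the level, and the equilibrium is within $O(1/N)$ of the entrance law of the interaction chain.
\end{abstract}

\maketitle

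\section{Introduction and main results}

\subsection{Outline}
After some background in Section~\ref{ss.back}, we introduce the model and the renormalisation map in Section~\ref{ss.model}. The four main theorems are in Section~\ref{ss.main}, and Section~\ref{ss.disc} describes what they leave open.

\subsection{Background}\label{ss.back}

\subsubsection{The hierarchical mean-field limit}
Renormalisation of population models on the hierarchical group goes back to Dawson and Greven~\cite{DG93} and, for Fleming-Viot diffusions, to Dawson, Greven and Vaillancourt~\cite{DGV95}. Greven, den Hollander, Kliem and Klimovsky~\cite{GHKK14} carried it out for Cannings processes. Their main result, \cite[Theorem~1.5]{GHKK14}, fixes a level $k$, starts from an i.i.d.\ state and lets the order $N$ of the group tend to infinity. The $k$-block average on time scale $N^k$ then converges to a McKean-Vlasov process whose volatility obeys
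\begin{equation}\label{drec}
d_{k+1}=\frac{c_k(\mu_k+d_k)}{c_k+\mu_k+d_k}.
\end{equation}
The theorem was later extended to random environments~\cite{GHK17}, and there is an analogue with seed-banks~\cite{GHO21}. These are limit theorems at a fixed level. They do not say how large $N$ has to be when $k$ or the time is large.

\subsubsection{Finite order}
For fixed $N$ the block averages are not Markov. Cluster formation for interacting diffusions at fixed $N$ was analysed by Fleischmann and Greven~\cite{FG94}, Klenke~\cite{K96} and Evans and Fleischmann~\cite{EF96}. Greven and den Hollander~\cite{GH26} recently constructed continuum-space Cannings processes and obtained them as scaling limits at fixed $N$. For some other systems it is known that the order of the limits does not matter (see \cite{DGV95,FG94}, and \cite{DGW04} for branching equilibria). We are not aware of earlier error bounds for the renormalisation of these systems.

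We use the dual coalescent of \cite{GHKK14} and the classical method of perturbed test functions (see Kurtz~\cite{K92}). Two-lineage calculations on the hierarchical group originate with Sawyer and Felsenstein~\cite{SF83}. Related approximations of spatial coalescents are due to Taylor and V\'eber~\cite{TV}, under a separation of time scales, and to Oliveira~\cite{O13}, under fast mixing. Our bound needs no separation between the time scales of successive levels.

\subsection{The hierarchical Cannings process}\label{ss.model}

\subsubsection{The model}
Let $N\ge2$ and let $E$ be a compact Polish space of types. The group $\Omega_N$ consists of the sequences $\eta=(\eta^0,\eta^1,\dots)$ of \emph{digits} in $\mathbb Z/N\mathbb Z$ with finitely many non-zero entries. An \emph{$l$-block} is a maximal set of sites that agree in all digits of index $\ge l$. We write $B_l$ for the $l$-block of the origin, and $d(\eta,\zeta)$ for the least $l$ such that $\eta,\zeta$ lie in one $l$-block.

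The parameters are numbers $c_k>0$ and finite measures $\Lambda_k$ on $[0,1]$, $k\ge0$, and one more finite measure $\Gamma_0$ on $[0,1]$. Put
\[
\lambda_k=2\mu_k=\Lambda_k([0,1]),\qquad 2d_0=\Gamma_0([0,1]),\qquad \lambda_k^*=\int r^{-2}\Lambda_k(\dd r)\quad(k\ge1).
\]
The only standing assumption is the one under which the model is defined in \cite{GHKK14}: $\lambda^*_k<\infty$ for $k\ge1$, and $\limsup_k k^{-1}\log(c_k+\lambda_k^*)<\log N$. The process $X=(X_\eta(t))$, with values in $\CP(E)^{\Omega_N}$, evolves as follows.
\begin{itemize}
\item \emph{Migration.} For every $l\ge1$, each component drifts at rate $c_{l-1}N^{1-l}$ towards the average over its $l$-block.
\item \emph{Reshuffling-resampling.} For every $l\ge1$, each $l$-block has events with intensity $N^{-l}r^{-2}\Lambda_l(\dd r)$. If $y$ is the block average, a type $a$ is drawn from $y$ and every component in the block becomes $(1-r)y+r\delta_a$.
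\item \emph{Single-site resampling.} The same happens for $l=0$ with the measure $\Gamma_0+\Lambda_0$. Here an atom $2d\delta_0$ stands for a Fleming-Viot diffusion with volatility $d$.
\end{itemize}
The martingale problem is well-posed, and $X$ is a c\`adl\`ag strong Markov process \cite[Proposition~1.4]{GHKK14}. In that paper $\Gamma_0=2d_0\delta_0$. Allowing a general $\Gamma_0$ is only a change of notation.

\subsubsection{Block averages and samples}
Label each $k$-block by its digits of index $\ge k$, which form an element $\eta\in\Omega_N$. Let $Y^{(k)}_\eta(t)$ be the average of $X(N^kt)$ over the $k$-block with label $\eta$. We compare two $\CP(E)$-valued random fields $U,V$ with the same index set by
\[
D_n(U,V)=\sup_{\alpha_1,\dots,\alpha_n}\Big\|\E\Big[\bigotimes_{i=1}^nU_{\alpha_i}\Big]-\E\Big[\bigotimes_{i=1}^nV_{\alpha_i}\Big]\Big\|_{\rm TV},
\]
where $\|\cdot\|_{\rm TV}$ is the supremum over test functions with values in $[0,1]$. For $Y^{(k)}$, each index $\alpha_i$ is an arbitrary pair of a label and a time in $[0,\infty)$. Thus $D_n$ controls all space-time moments of order $n$.

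\subsubsection{The renormalisation map}
Let $\CS$ be the push-forward of measures under $r\mapsto r/N$. Define
\begin{equation}\label{ctilde}
\tc_k=\frac N{N-1}\sum_{l\ge k}N^{k-l}\Big(c_l+\frac{\lambda^*_{l+1}}{2N}\Big)
\end{equation}
and, recursively,
\begin{equation}\label{Gamma}
2\td_k=\Gamma_k([0,1]),\qquad \tm_k=\frac{\mu_k+\td_k}{\tc_k},\qquad \Gamma_{k+1}=\frac{\CS(\Gamma_k+\Lambda_k)}{1+\tm_k}.
\end{equation}
Then $(\td_k)$ solves \eqref{drec} with $\tc_k$ in place of $c_k$, and $\Gamma_k$ is carried by $[0,1/N]$ for $k\ge1$.

Let $X^{[k]}$ be the hierarchical Cannings process on $\Omega_N$ with parameters $\Gamma_k$ and $(c_{k+l},\Lambda_{k+l})_{l\ge0}$, started from $Y^{(k)}(0)$. The parameters of $X^{[k]}$ arise by iterating one map $k$ times, so $(X^{[k]})^{[l]}=X^{[k+l]}$. The size of the error will be
\begin{equation}\label{eps}
\ve_k=\frac1{N-1}\,\frac{\tm_{k-1}}{1+\tm_{k-1}},\qquad k\ge1.
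\end{equation}

\subsection{Main results}\label{ss.main}
Unless we say otherwise, $C$ denotes an absolute constant, which may change from line to line.

\subsubsection{Renormalisation at finite order}

\begin{theorem}\label{T1}{\bf [Renormalisation with sharp error]}\\
Let $N\ge2$ and $k\ge1$, and let the parameters be arbitrary.
\begin{itemize}
\item[(a)] For every initial state and every $n\ge1$,
\[
D_n\big(Y^{(k)},X^{[k]}\big)\le Cn^4\ve_k .
\]
\item[(b)] If $E$ has at least two points, then there are two deterministic initial states with the same $k$-block averages whose fields $Y^{(k)}$ are at $D_2$-distance at least $\ve_k/30$.
\end{itemize}
\end{theorem}

\noindent The proof is given in Section~\ref{s.T1}.

By (b), any approximation whose law depends on the initial state only through $Y^{(k)}(0)$ has worst-case error at least $\ve_k/60$. So $\ve_k$ is the exact order of the distance from $Y^{(k)}$ to a Markov description. Along any sequence of models and levels, such a description is asymptotically exact if and only if $N\to\infty$ or $\tm_{k-1}\to0$, in the sense that $\min(1/N,\tm_{k-1})\to0$. For example, take $c_k\equiv1$, $\lambda_0>0$ and no block resampling. Then $\ve_k\sim1/((N-1)k)$ as $k\to\infty$, for every fixed $N$.

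\para{Heuristics.} Two lineages that enter one $k$-block coalesce through the lower levels, before their next move of level $\ge k$, with a probability of order $\ve_k$. Many attempts are needed, so coalescence looks memoryless. An event of level $l<k$ affects a fraction $N^{l-k}$ of the $k$-block, which explains $\CS$. The factor $(1+\tm_l)^{-1}$ accounts for pairs that would have coalesced anyway during the same attempt.

\medskip
At fixed $N$ the error $\ve_k$ need not be small. It still disappears when we look at larger blocks.

\begin{theorem}\label{T2}{\bf [Irrelevance of the error]}\\
Let $k,j\ge1$, and let $Y^{[k],(j)}$ be the field of $j$-block averages of $X^{[k]}$ on time scale $N^j$. For all $N\ge2$, all parameters and all initial states,
\[
D_n\big(Y^{(k+j)},Y^{[k],(j)}\big)\le Cn^4\,\frac{\log(j+1)}{j}.
\]
The left-hand side is also at most $Cn^3[(1+m)^{-j/2}+N^{-j/2}]$, where $m=\min_{k\le l<k+j}\tm_l$.
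\end{theorem}

\noindent The proof is given in Section~\ref{s.T2}.

\subsubsection{The hierarchical mean-field limit}
For the remaining two theorems, let $\Gamma_0=2d_0\delta_0$ and let $X(0)$ be i.i.d.\ with mean $\theta\in\CP(E)$. Let $d_k$ be given by \eqref{drec}. The McKean-Vlasov process $Z_k=Z_\theta^{c_k,d_k,\Lambda_k}$ of \cite{GHKK14} is the $\CP(E)$-valued process that starts at $\theta$, drifts towards $\theta$ at rate $c_k$, and resamples with the measure $2d_k\delta_0+\Lambda_k$. Put
\[
b_k=2d_k+\lambda_k,\qquad a_k=2c_k+b_k,\qquad \delta_k=\frac1N+\frac{(\tc_k-c_k)+(\td_k-d_k)}{a_k}.
\]
Both differences are non-negative. If the coefficients do not depend on $N$ and grow at most exponentially, as in \cite{GHKK14}, then $\delta_k=O(1/N)$ for each fixed $k$. For uniformity in $k$ we use the \emph{regularity condition}
\begin{equation}\label{reg}
c_{k+1}+\lambda^*_{k+1}\le A\big(c_k+\lambda_k\wedge\lambda_{k+1}\big)\quad\text{for all }k\ge0,\qquad A\ge1,\quad N\ge3A .
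\end{equation}
It holds for large $N$ for all the polynomial and exponential coefficients considered in \cite{GHKK14}, provided $\lambda_k^*=O(c_k+\lambda_k)$.

\begin{theorem}\label{T3}{\bf [Uniform mean-field limit with optimal rate]}\\
Let $k\ge1$.
\begin{itemize}
\item[(a)] If the sampling times are restricted to $[0,T]$, then
\[
D_n\big(Y_0^{(k)},Z_k\big)\le Cn^4\delta_k(1+a_kT).
\]
Under \eqref{reg}, $\delta_k\le CA/N$ for all $k$.
\item[(b)] Let $k=k(N)$ be any sequence with $\delta_k\to0$ as $N\to\infty$. Then the Prokhorov distance between the laws of $Y_0^{(k)}(\cdot/a_k)$ and $Z_k(\cdot/a_k)$ on $D([0,\infty),\CP(E))$ tends to zero.
\item[(c)] Fix the coefficients, growing at most exponentially, and a level $k$ with $d_k>0$. Let $X_\eta(0)\equiv\theta$, where $\theta$ is not a point mass. Then, with $T=1$,
\[
\liminf_{N\to\infty}N\,D_2(Y_0^{(k)},Z_k)>0.
\]
\end{itemize}
\end{theorem}

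\noindent The proof is given in Section~\ref{s.T3}. For constant $k\ge1$, part (b) is \cite[Theorem~1.5]{GHKK14}. Under \eqref{reg}, it makes that theorem uniform in $k$.

\subsubsection{Multi-scale analysis}
Let $\nu^k_y$ be the unique equilibrium of $Z_y^{c_k,d_k,\Lambda_k}$ \cite[Proposition~4.1]{GHKK14}. The \emph{interaction chain} $M^{(j)}$ runs down the levels: $M^{(j)}_{j+1}=\theta$, and $M^{(j)}_k$ has law $\nu_y^k$ given $M^{(j)}_{k+1}=y$. As $j\to\infty$ it converges in law to an entrance law $M^{(\infty)}$ \cite[Theorem~1.7]{GHKK14}. Write $\bar X_k(t)$ for the average of $X(t)$ over $B_k$.

\begin{theorem}\label{T4}{\bf [Uniform multi-scale behaviour]}\\
Assume \eqref{reg}. There is a constant $C_{n,A}$, depending only on $n$ and $A$, such that the following hold.
\begin{itemize}
\item[(a)] For all $j\ge0$ and $s\ge0$, with $t=sN^j/a_j$,
\[
D_n\Big(\big(\bar X_k(t)\big)_{0\le k\le j+1},\,M^{(j)}\Big)\le C_{n,A}\Big(\eee^{-s}+\frac{1+s}N\Big).
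\]
\item[(b)] As $t\to\infty$, $X(t)$ converges in law to a state $X(\infty)$, and
\[
D_n\Big(\big(\bar X_k(\infty)\big)_{k\ge0},\,M^{(\infty)}\Big)\le C_{n,A}/N .
\]
\end{itemize}
\end{theorem}

\noindent The proof is given in Section~\ref{s.T4}. Part (a) is a version of \cite[Theorem~1.6]{GHKK14}, at a common time, in which the error does not grow with the number of levels. Part (b) interchanges the limits of large time and large $N$.

\subsection{Discussion}\label{ss.disc}

\para{Summary.} The class of hierarchical Cannings processes is closed under block averaging up to an error of exact order $\ve_k$. The M\"obius recursion \eqref{drec} survives at finite $N$, with $\tc_k$ in place of $c_k$. The Fleming-Viot term of \cite{GHKK14} is the limit of the small jumps described by $\Gamma_k$.

\para{Open problems.} We do not claim that the power $n^4$, or the rate in Theorem~\ref{T2}, is optimal. Theorem~\ref{T3}(b) comes without a rate on path space. Our proofs use duality, so they do not cover state-dependent resampling.

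\para{Plan of the proofs.} Section~\ref{s.dual} sets up the dual and solves the two-lineage problem. Sections~\ref{s.T1}--\ref{s.T4} prove Theorems~\ref{T1}--\ref{T4} in this order.

\section{The spatial coalescent}\label{s.dual}

\subsection{Walkers and duality}
In Sections~\ref{s.dual}--\ref{s.T2} time is not rescaled. Suppose that $n$ individuals are sampled from given blocks at times $t_1,\dots,t_n$, and let $T=\max_it_i$. Walker $i$ is born at dual time $T-t_i$, at a uniform site of its block.

The \emph{environment} consists of independent Poisson processes of block events, with the intensities of Section~\ref{ss.model}, and of one clock for each pair of walkers, with rate $(\Gamma_0+\Lambda_0)(\{0\})$. In addition, each walker has a migration clock of rate $c_{l-1}N^{1-l}$ for every $l\ge1$.

An event of level $l\ge1$ \emph{hits} a walker if it is a ring of that walker's level-$l$ clock or a block event in its $l$-block. The walker then draws its digits of index $<l$ afresh, uniformly. At a block event of level $l\ge0$ with parameter $r$, each walker in the block is marked with probability $r$. If at least two are marked, the marked walkers have a \emph{contact} of level $l$. A ring of a pair clock is a contact of level $0$ if the two walkers share a site.

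The walkers ignore contacts, so they are independent given the environment. The coalescent is read off from them. A walker is \emph{alive} until it has a contact with an alive walker of smaller index. Its \emph{family} then joins that of the smallest alive walker in the contact. A family sits at the site of its alive member. For a pair $e$ of walkers, $T_e$ denotes the time of their first contact. They can both be alive only before $T_e$.

\para{Duality.} At time $T$, give each family an independent type drawn from $X_\eta(0)$, where $\eta$ is its site. Then the types of the $n$ walkers have the law of the sample. For equal sampling times this is the duality of \cite[Section~2.3]{GHKK14}, obtained by expanding products of $(1-r)y+r\delta_a$. The general case follows from the Markov property. Note that a block event relocates all lineages in the block, even if it marks at most one. This is why $\lambda^*$ enters \eqref{ctilde}.

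\para{Rates.} Put
\[
\rho_l=2c_{l-1}N^{1-l}+\lambda_l^*N^{-l},\qquad R_l=\sum_{g>l}\rho_g,\qquad \kappa_l=\lambda_lN^{-l},\qquad\beta_l=2\td_lN^{-l}.
\]
A pair in one $l$-block is hit by events of level $l\ge1$ at rate $\rho_l$. It has contacts of level $l$ at rate $\kappa_l$, or $\kappa_0+\beta_0$ if $l=0$. Let $r_l$ be the rate at which one walker is hit by events of level $>l$. Then $r_l\le R_l\le2r_l$. Since $R_l=2(N-1)N^{-l-1}\tc_l$, definitions \eqref{Gamma} and \eqref{eps} read
\begin{equation}\label{dict}
\tm_l=\frac{(N-1)(\beta_l+\kappa_l)}{NR_l},\qquad \beta_{l+1}=\frac{\beta_l+\kappa_l}{N(1+\tm_l)},\qquad \ve_{l+1}=\frac{\beta_{l+1}}{R_l}.
\end{equation}

\begin{lemma}\label{L.unif}{\bf [Uniform digits]}\\
Fix a walker $i$ and a level $l$. Condition on the environment, the other walkers, the migration clocks of $i$, and the path of its digits of index $\ge l$. Once the digits of $i$ of index $<l$ have all been drawn afresh, at birth or by an event of level $\ge l$, they are uniformly distributed at every time determined by the conditioning.
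\end{lemma}

\begin{proof}
Whether an event of level $\ge l$ hits $i$ does not depend on these digits. Given the conditioning, each event of lower level acts on them by a doubly stochastic kernel.
\end{proof}

We shall use the following consequence. Let two walkers $i,i'$ start anywhere, and let $g<l\le\infty$. Then
\begin{equation}\label{heat}
\P\big(\text{distance}\le g\text{ at time }s,\ i\text{ not yet hit at a level}\ge l\big)\le\sum_{j=g}^{l-1}N^{g-j}\eee^{-r_js}.
\end{equation}
Indeed, let $j$ be the maximum of $g$ and the highest level at which $i$ has been hit. A given value of $j$ has probability at most $\eee^{-r_js}$. Given $j>g$, Lemma~\ref{L.unif} bounds the probability of distance $\le g$ by $N^{g-j}$.

\subsection{Two walkers}
For $0\le j\le k$, let $\psi^k(j)$ be the probability that two walkers at distance $j$ have a contact before either is hit by an event of level $\ge k$. Let $\bar\psi^k_l$ be the same probability when their difference is uniform on $B_l$, $l\le k$. Put
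\[
p_l=\bar\psi^{l+1}_l,\qquad q_k=\bar\psi_k^k,\qquad w_{l,k}=\prod_{g=l}^{k-1}\frac1{1+\tm_g}.
\]
Since $\psi^k(k)=0$, we have $q_k=p_{k-1}/N\le\frac12$.

\begin{lemma}\label{L.two}{\bf [Exact recursion]}\\
For $k\ge1$ and $0\le l\le k$,
\[
\frac{p_l}{1-p_l}=\frac{\beta_l+\kappa_l}{R_l},\qquad\frac{q_k}{1-q_k}=\ve_k,\qquad1-\bar\psi_l^k=(1-q_k)\,w_{l,k}.
\]
\end{lemma}

\begin{proof}
The first identity is clear for $l=0$. If it holds for $l$, then \eqref{dict} gives the second identity for $k=l+1$, and also
\begin{equation}\label{ratio}
\frac{1-p_l}{1-p_l/N}=\frac1{1+\tm_l}.
\end{equation}
Now let $l\ge1$ and start with a difference uniform on $B_l$. With probability $q_l$ there is a contact before the first event of level $\ge l$. Otherwise that event is a contact of level $l$ with probability $\kappa_l/R_{l-1}$, has level $>l$ with probability $R_l/R_{l-1}$, and in the remaining case restarts the experiment. Hence
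\[
\frac{p_l}{1-p_l}=\frac{q_l+(1-q_l)\kappa_l/R_{l-1}}{(1-q_l)R_l/R_{l-1}}=\frac{\beta_l+\kappa_l}{R_l},
\]
which completes the induction.

For $l<k$ and a pair in one $(l+1)$-block, what happens from the first event of level $>l$ onwards is independent of the past. So $1-\bar\psi^k_l=(1-p_l)z$ and $1-\bar\psi^k_{l+1}=(1-p_l/N)z$ with the same factor $z$. Now \eqref{ratio} gives the third identity.
\end{proof}

\section{Proof of the renormalisation theorem}\label{s.T1}

By conditioning we may take a deterministic initial state $x$. We may also absorb $\Gamma_0$ into $\Lambda_0$, since $\Gamma_1$ depends only on their sum. Fix $k$ and abbreviate
\[
R=R_{k-1},\quad\beta=\beta_k,\quad q=q_k,\quad\ve=\ve_k,\quad w_l=w_{l,k},\quad\kappa^*=\beta+\sum_{l\ge k}\kappa_l .
\]
Events and contacts are called \emph{high} if their level is $\ge k$ and \emph{low} otherwise. The \emph{low digits} are those of index $<k$. By \eqref{Gamma},
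\begin{equation}\label{Gsum}
\Gamma_k=\sum_{l<k}w_l\,\CS^{k-l}\Lambda_l,\qquad\beta=\sum_{l<k}w_l\kappa_lN^{l-k}.
\end{equation}

\subsection{The corrected test function}
A state $\omega$ of the coalescent lists the families and their sites. The coarse state $\sigma=\sigma(\omega)$ lists the families and their $k$-blocks. For a function $F$ of $\omega$, let $\bar F(\sigma)$ be its average over independent uniform low digits.

Let $L$ be the generator of the coalescent and $H$ its high part. The operator $H$ maps functions of $\sigma$ to functions of $\sigma$. For a set $J$ of at least two families in one $k$-block, let $\sigma^J$ be the result of merging them, and put $\nabla_Ju(\sigma)=u(\sigma^J)-u(\sigma)$. Let $\nu_l(J)=\nu_l(\omega,J)$ be the rate at which exactly the families in $J$ merge at level $l$. For a pair $f$ of families at distance $d(f)$,
\begin{equation}\label{pairrate}
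\sum_{J\supset f}\nu_l(J)=\kappa_l1_{\{d(f)\le l\}}.
\end{equation}
Define
\[
Gu=\sum_{l<k}w_l\sum_J\nu_l(J)\nabla_Ju,\qquad Ku=\overline{Gu}.
\]
Events of level $l$ occur inside a given $k$-block with intensity $N^{k-2l}r^{-2}\Lambda_l(\dd r)$. They mark families with independent uniform low digits independently, with probability $rN^{l-k}$. By \eqref{Gsum}, $K$ therefore generates an $N^{-k}\Gamma_k$-coalescent in every $k$-block. (The same holds for the contribution of an atom of $\Lambda_0$ at zero.) Hence $H+K$ generates the dual of $X^{[k]}$, slowed down by the factor $N^k$.

Fix a sample from $k$-blocks and a test function $\varphi\colon E^n\to[0,1]$. Let $\Phi(\omega)$ be the expectation of $\varphi$ when the families draw their types from $x$. Let $u(t,\sigma)\in[0,1]$ be the expectation of $\bar\Phi(\sigma_T)$ for the $(H+K)$-coalescent, given state $\sigma$ at time $t$, with later births included. Between birth times, $(\partial_t+H+K)u=0$. By duality, we must show that
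\begin{equation}\label{goal}
|\E\Phi(\omega_T)-u(0,\sigma_0)|\le Cn^4\ve,
\end{equation}
where $\omega_t$ is the $L$-coalescent.

Define the corrector
\[
h(j)=\frac{\psi^k(j)-q}{1-q}\quad(j\le k),\qquad h(j)=0\quad(j>k).
\]
Let $\bar h_l$ be the mean of $h(d(0,\cdot))$ over $B_l$. Let $Mh(j)=\sum_{j\vee1\le l<k}\rho_l(\bar h_l-h(j))$, so that $M$ describes how low events change the distance of a pair.

\begin{lemma}\label{L.h}{\bf [Corrector]}\\
We have $\bar h_l=1-w_l$ for $l\le k$, and in particular $\bar h_k=0$. The mean of $|h|$ over $B_k$ is at most $2q$. For all $j\ge0$,
\begin{equation}\label{poisson}
Mh(j)-Rh(j)=\beta1_{\{j\le k\}}-\sum_{l<k}w_l\kappa_l1_{\{j\le l\}}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{L.two}. The second follows from $\bar h_k=0$ and $(q-\psi^k)_+\le q(1-\psi^k)$. For $j\le k$, conditioning on the first event gives
\[
M\psi^k(j)+\sum_{j\le l<k}\kappa_l(1-\bar\psi_l^k)=R\psi^k(j).
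\]
Divide by $1-q$ and use $Rq/(1-q)=\beta$. For $j>k$ both sides of \eqref{poisson} vanish.
\end{proof}

For a pair $e$ write $h_e=h(d(e))$. The corrected test function is
\[
v(t,\omega)=u(t,\sigma)+\sum_eh_e(\omega)\nabla_eu(t,\sigma),
\]
where $e$ runs over the pairs of families that share a $k$-block.

\subsection{Generator calculation}
For such a pair $e$, let $H^e$ be the part of $H$ made of the events that hit $e$. In the state $\sigma^e$, this means the events that hit the merged family.

\begin{lemma}\label{L.gen}{\bf [Action of the generator]}\\
Between birth times, $(\partial_t+L)v=Q-\bar Q+\CE_1+\CE_2$, where
\begin{align*}
Q&=\sum_{l<k}w_l\sum_{|J|\ge3}\nu_l(J)\Big(\nabla_Ju-\sum_{f\subset J}\nabla_fu\Big),\\
\CE_1&=\sum_eh_e\big[(K+H^e)u(\sigma)-(K+H^e)u(\sigma^e)\big],\\
|\CE_2|&\le2\sum_{l<k}\sum_J\nu_l(J)\sum_{f\subset J}\sum_{e\ne f}\hat\E|h_e(\hat\omega)| .
\end{align*}
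Here $e,f$ are pairs of families, $\hat\omega$ is obtained from $\omega$ by relocating all families in the $l$-block of $J$ without merging them, and $\hat\E$ averages over this relocation.
\end{lemma}

\begin{proof}
\emph{High events.} We have $(\partial_t+H)u=-Ku$. A family that is hit by a high event gets fresh low digits. Since $\bar h_k=0$, all pairs containing it contribute zero to the mean of the corrector after the event. Pairs that are not hit keep their value of $h$. Therefore
\[
(\partial_t+H)\sum_eh_e\nabla_eu=\sum_eh_e\big[-R\,\nabla_eu+(\partial_t+H-H^e)\nabla_eu\big].
\]
Events that do not hit $e$ commute with merging $e$. Together with $\partial_tu=-(H+K)u$, this gives
\begin{equation}\label{high}
(\partial_t+H)v=-Ku-R\sum_eh_e\nabla_eu+\CE_1 .
\end{equation}

\emph{Low events.} Carry out each low event by first relocating and then merging. The relocations leave $\sigma$ unchanged and contribute $\sum_e(Mh)_e\nabla_eu$. Merging $J$ at level $l$ then changes $v$ by
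\[
\nabla_Ju(\sigma)+\sum_{e\text{ in }\sigma^J}h_e(\hat\omega)\nabla_eu(\sigma^J)-\sum_{e\text{ in }\sigma}h_e(\hat\omega)\nabla_eu(\sigma).
\]
We claim that the $\hat\E$-mean of this is $w_l\nabla_Ju$, up to an error of at most $2\sum_{f\subset J}\sum_{e\ne f}\hat\E|h_e|$.

If $J=f$ is a pair, the term $e=f$ of the last sum has mean $(1-w_l)\nabla_fu$. The remaining terms of the two sums are bounded by $2\sum_{e\ne f}|h_e|$. If $|J|\ge3$, then $|1-w_l|\le\hat\E|h_e|$ for $e\subset J$, so the error is at most $3\sum_e\hat\E|h_e|$. Every $e$ differs from at least two pairs $f\subset J$, and the claim follows. Thus
\begin{equation}\label{low}
(L-H)v=\sum_e(Mh)_e\nabla_eu+Gu+\CE_2 .
\end{equation}

\emph{Conclusion.} Put $Pu=\sum_{l<k}w_l\kappa_l\sum_{e:\,d(e)\le l}\nabla_eu$. By \eqref{poisson} and \eqref{Gsum}, $\sum_e(Mh-Rh)_e\nabla_eu=\overline{Pu}-Pu$. By \eqref{pairrate}, $Gu-Pu=Q$. Add \eqref{high} and \eqref{low}, and recall that $Ku=\overline{Gu}$.
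\end{proof}

\subsection{A gradient estimate}
The next bound replaces a separation of time scales. For $t<T$, let $t^+$ be the first birth time after $t$, or $T$ if there is none.

\begin{lemma}\label{L.grad}{\bf [Gradient estimate]}\\
In both states $\sigma$ and $\sigma^e$,
\[
|(K+H^e)u(t,\cdot)|\le Cn^2\kappa^*+n\sum_{l>k}\rho_l\,\eee^{-r_{l-1}(t^+-t)}.
\]
\end{lemma}

\begin{proof}
Mergers under $H+K$ have total rate at most $\binom n2\kappa^*$. Relocations of level $k$ do not change $\sigma$. So it suffices to bound $\sum_{l>k}\rho_lo_l$, where $o_l$ is the largest change of $u(t,\cdot)$ when only digits of index $<l$ are altered.

Take two such states and run the walkers of the $(H+K)$-coalescent from both, with the same environment, clocks, marks and fresh digits. The contacts of level $\ge l$ agree. The two copies of walker $i$ coincide from the first time $\tau_i$ at which it is hit at a level $\ge l$. So the two coalescents agree at time $t^+$ unless some $\tau_i$ exceeds $t^+$, or, in one of the copies, some walker $i$ has a contact of level $<l$ before $\tau_i$.

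The first possibility has probability at most $n\eee^{-r_{l-1}(t^+-t)}$. For the second, put $\kappa'_k=\kappa_k+\beta$ and $\kappa'_g=\kappa_g$ for $g>k$. By \eqref{heat}, the expected number of such contacts of $i$ with a given walker is at most
\[
o_l'=\sum_{g=k}^{l-1}\kappa'_g\sum_{j=g}^{l-1}\frac{N^{g-j}}{r_j}.
\]
Hence $o_l\le n\eee^{-r_{l-1}(t^+-t)}+2n^2o_l'$. Finally,
\[
\sum_{l>k}\rho_lo'_l=\sum_{g\ge k}\kappa'_g\sum_{j\ge g}N^{g-j}\frac{R_j}{r_j}\le4\kappa^*.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(a)}
A newborn walker has uniform low digits. So $\E v(0,\omega_0)=u(0,\sigma_0)$, and $\E v(t,\omega_t)$ does not jump at birth times. By Lemmas~\ref{L.unif} and~\ref{L.h}, $|\E v(T,\omega_T)-\E\bar\Phi(\sigma_T)|\le n^2\ve$. All jump rates are bounded, so Dynkin's formula and Lemma~\ref{L.gen} bound the left-hand side of \eqref{goal} by
\begin{equation}\label{four}
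n^2\ve+\int_0^T\big(\E|\CE_1|+\E|\CE_2|+|\E(Q-\bar Q)|\big)\dd t+|\E(\Phi-\bar\Phi)(\omega_T)| .
\end{equation}
From now on $e,f$ denote pairs of walkers. A pair contributes only after both its members are born.

An \emph{encounter} of $e$ is a time interval that starts at the later birth, or at a high event hitting $e$, with the pair in one $k$-block. It ends at the next high event hitting $e$. Its length is exponential with rate $R$. During it, the difference of the two walkers is uniform on $B_k$, and it contains a low contact with probability $q$.

\para{Step 1: the term $\CE_1$.}
The integral of $|h_e|$ over one encounter has mean at most $2q/R$. A contact occurs during an encounter or at its end with probability
\[
q+(1-q)R^{-1}\sum_{l\ge k}\kappa_l=(1-q)\kappa^*/R .
\]
The expected number of encounters that start before $T_e$ is at most the inverse of this. Hence
\begin{equation}\label{enc}
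\kappa^*\,\E\int_0^{T_e}|h_e|\,\dd t\le\frac{2q}{1-q}=2\ve .
\end{equation}

Next, let $s_e$ be the later birth time in $e$. Lemma~\ref{L.unif} and \eqref{heat} give $\E|h_e(t)|\le2q\sum_{j\ge k}N^{k-j}\eee^{-r_j(t-s_e)}$. So, for every $s>s_e$,
\begin{align}
\int_{s_e}^s\E|h_e(t)|\sum_{l>k}\rho_l\eee^{-r_{l-1}(s-t)}\dd t
&\le2q\sum_{j\ge k}N^{k-j}\sum_{l>k}\frac{\rho_l}{r_j\vee r_{l-1}}\notag\\
&\le2q\sum_{j\ge k}N^{k-j}\,2(j-k+1)\le16q.\label{layer}
\end{align}
Here we used $\rho_l\le2r_{l-1}$ for $l\le j$, and $\sum_{l>j}\rho_l\le2r_j$. The time $t^+$ takes at most $n$ values. Summing \eqref{enc} and \eqref{layer} over $e$ and using Lemma~\ref{L.grad}, we get $\int_0^T\E|\CE_1|\dd t\le Cn^4\ve$.

\para{Step 2: the term $\CE_2$.}
The bound in Lemma~\ref{L.gen} is the compensator of a sum over low mergers. A pair $f$ of alive walkers can merge only at time $T_f$. Therefore
\[
\int_0^T\E|\CE_2|\dd t\le2\sum_f\sum_{e\ne f}\E\big[|h_e(T_f)|;\,T_f\le T\big].
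\]
The time $T_f$ is determined by the environment and the walkers in $f$, while $e$ contains a walker outside $f$. By Lemma~\ref{L.unif}, each expectation is at most $2q$. The total is at most $n^4\ve$.

\para{Step 3: local equilibrium.}
Fix $t$. Let $\alpha_i$ be the last time up to $t$ at which walker $i$ was born or hit by a high event. Remove each walker $i$ from all low contacts after $\alpha_i$, and let $\omega_t^\circ$ be the state read off from the remaining contacts.

Condition on the environment, on all high events with their marks and the digits of index $\ge k$, and on the path and marks of each walker $i$ before $\alpha_i$. This determines $\sigma(\omega_t^\circ)$, and leaves the low digits at time $t$ independent and uniform. Hence
\begin{equation}\label{loceq}
\E(F-\bar F)(\omega_t^\circ)=0\qquad\text{for all bounded }F .
\end{equation}
At the first discrepancy between the two constructions, a removed walker is alive and in contact with another alive walker. So $\omega_t=\omega_t^\circ$ outside $\bigcup_e\mathcal B^e_t$, where $\mathcal B^e_t$ is the following event: $T_e\le t$ is a low contact, and some walker in $e$ is not hit by a high event in $(T_e,t]$. Clearly
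\begin{equation}\label{badint}
\int_0^\infty\P(\mathcal B_t^e)\,\dd t\le2/r_{k-1}\le4/R .
\end{equation}

We also need a bound at a fixed time. An interval of length $1/R$ meets on average at most $1+2r_{k-1}/R\le3$ encounters of $e$, where we let the first one start no earlier than the interval. So it contains a low contact of $e$ with probability at most $3q$. Cut $[0,T]$ into such intervals, backwards from $T$. The Markov property gives
\[
\P(\mathcal B_T^e)\le2\sum_{i\ge0}3q\,\eee^{-i/2}\le C\ve .
\]
By \eqref{loceq}, the last term in \eqref{four} is at most $Cn^2\ve$.

\para{Step 4: the term $Q-\bar Q$.}
Put $\gamma_f=\sum_{l<k}w_l\kappa_l1_{\{d(f)\le l\}}$. If $|J|\ge3$, then $1+\binom{|J|}2$ is at most twice the number of pairs in $J$ that differ from any given pair $e$. By \eqref{pairrate}, for every $e$,
\[
|Q|\le2\sum_{f\ne e}\gamma_f,\qquad|\bar Q|\le n^2\beta .
\]
These bounds hold for both $\omega_t$ and $\omega_t^\circ$, with $f$ ranging over all pairs of walkers. The event $\mathcal B^e_t$ is determined by the environment and the walkers in $e$. Given these, $\gamma_f$ has mean at most $\beta$ for $f\ne e$, by Lemma~\ref{L.unif} and \eqref{Gsum}. So \eqref{loceq} gives
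\[
|\E(Q-\bar Q)(t,\omega_t)|\le4n^2\beta\sum_e\P(\mathcal B_t^e).
\]
By \eqref{badint}, the time integral is at most $8n^4\beta/R=8n^4\ve$.

All terms in \eqref{four} are now bounded by $Cn^4\ve$, which proves \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{T1}(b)}
Call two types $+1$ and $-1$. Choose $\chi\colon\mathbb Z/N\mathbb Z\to\{-1,0,1\}$ with mean zero and at most one zero value, so that $\chi^2$ has mean at least $\frac23$. Let $x_\zeta$ and $x'_\zeta$ be the laws on $\{\pm1\}$ with means $0$ and $\chi(\zeta^{k-1})$, respectively. The two states have the same $k$-block averages.

Sample two individuals from $B_k$ at time $T=1/R$. Let $\chi_1,\chi_2$ be the values of $\chi$ at digit $k-1$ of the two walkers at time $T$. The expected products of the two types under $x'$ and $x$ differ by
\[
\E[\chi_1\chi_2;\,T_e>T]=-\E[\chi_1\chi_2;\,T_e\le T],
\]
because $\E[\chi_1\chi_2]=0$. Let $\alpha$ be the last time up to $T$ at which a high event hits the pair, with $\alpha=0$ if there is none. The event $\{T_e\le\alpha\}$ contributes zero, since one of the two digits is drawn afresh at time $\alpha$. On $\{\alpha<T_e\le T\}$ the contact is low, so $\chi_1=\chi_2$. Keeping only the case $\alpha=0$, we find that the difference has modulus at least $\frac23\eee^{-1}F(1/R)$. Here $F(t)$ is the probability of a contact by time $t$ when high events are switched off.

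With high events switched off the pair is stationary, so $F$ is subadditive. Thus
\[
q=\int_0^\infty R\eee^{-Rt}F(t)\,\dd t\le F(1/R)\int_0^\infty R\eee^{-Rt}\lceil Rt\rceil\,\dd t=\frac{F(1/R)}{1-\eee^{-1}} .
\]
The total variation distance is therefore at least $\frac13\eee^{-1}(1-\eee^{-1})q\ge\ve/30$, since $q\ge\ve/2$.\qed

\section{Irrelevance of the error}\label{s.T2}

We prove Theorem~\ref{T2}, starting with the second bound. Put $g=k+\lfloor j/2\rfloor$, and let the walkers be born uniformly in $(k+j)$-blocks. Construct both duals from the same walkers. For the dual of $X^{[k]}$, keep the contacts of level $\ge k$ and replace the others by independent $N^{-k}\Gamma_k$-contacts in $k$-blocks. Let $T_e'$ be the first contact times in this second system.

Let $S_e$ be the first time at which the pair $e$ is in one $k$-block. Let $U_e$ be the first later time at which it is hit at a level $>g$. We call $(S_e,U_e)$ the \emph{window} of $e$. During the window the pair stays in one fixed $g$-block. We exclude three kinds of events.
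\begin{itemize}
\item[(i)] \emph{In one of the systems, $e$ has no contact in its window.} At time $S_e$ the difference is uniform on $B_k$. Lemma~\ref{L.two}, applied to $X$ and to $X^{[k]}$, bounds the probability by $2w_{k,g+1}\le2(1+m)^{-j/2}$.
\item[(ii)] \emph{$T\in[S_e,U_e)$.} By Lemma~\ref{L.unif}, the probability is at most $N^{g-k-j}\le N^{-j/2}$.
\item[(iii)] \emph{A third walker is in the $g$-block of $e$ at some time in the window.} A block event that brings it there would end the window. So it is there at time $S_e$ or at its birth, whichever is later, or it arrives at a ring of one of its clocks of level $>g$. The expected number of such rings in the window is at most $r_g/R_g\le1$. By Lemma~\ref{L.unif}, the probability is at most $2N^{-j/2}$.
\end{itemize}
The union of these events has probability at most $Cn^3[(1+m)^{-j/2}+N^{-j/2}]$. Suppose that none occurs. For every $e$, either $T_e=T_e'\le S_e$, or both times lie in the window of $e$.

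Let $e\neq f$ share a walker. By (iii), their windows are disjoint. Moreover, $f$ has no contact in the window of $e$: a contact of level $\le g$ is excluded by (iii), and a contact of higher level would hit $e$. So $T_e,T_f,T$ are ordered in the same way as $T'_e,T'_f,T$, ties included. By induction on the index of the walker, these orderings determine who dies by time $T$ and which family it joins. Hence the two systems have the same families at time $T$.

Let the families of both systems draw their types from $x$ at the sites of the walkers. This gives the correct law for the second system too, because the low digits at time $T$ are independent, uniform, and independent of its coarse state. The second bound follows.

For the first bound, choose $l\in[k,k+j)$ with $\tm_l=m$. Apply Theorem~\ref{T1}(a) to $X$ with $l+1$ steps and to $X^{[k]}$ with $l+1-k$ steps. Both fields are within $Cn^4\ve_{l+1}\le Cn^4m$ of the corresponding block averages of $X^{[l+1]}$. Use this if $m\le4\log(j+1)/j$, and use the second bound otherwise.\qed

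\section{The hierarchical mean-field limit}\label{s.T3}

\subsection{Comparison of the coefficients}

\begin{lemma}\label{L.coef}{\bf [Stability of the recursion]}\\
Under \eqref{reg}, for all $k\ge0$,
\[
\tc_k-c_k\le6Aa_k/N,\qquad\td_k-d_k\le24Ab_k/N,\qquad a_{k+1}\le3Aa_k .
\]
\end{lemma}

\begin{proof}
Put $g_l=c_l+\lambda_l\wedge\lambda_{l+1}\le a_l$. Since $\lambda_l\le\lambda_l^*$, condition \eqref{reg} gives $c_{l+i}+\lambda^*_{l+i}\le A^ig_l$ for $i\ge1$. By \eqref{ctilde}, $\tc_l-c_l\le6Ag_l/N$.

Recursion \eqref{drec} says that $d_{l+1}=\min_z\{c_l(1-z)^2+(\mu_l+d_l)z^2\}$. Iterating, we get
\[
\mu_k+d_k=\min_{f:\,f_k=1}\Big\{d_0f_0^2+\sum_{l\le k}\mu_lf_l^2+\sum_{l<k}c_l(f_{l+1}-f_l)^2\Big\}.
\]
The same holds for $\mu_k+\td_k$, with $\tc_l$ in place of $c_l$. Since
\[
(\lambda_l\wedge\lambda_{l+1})(f_{l+1}-f_l)^2\le4\mu_lf_l^2+4\mu_{l+1}f_{l+1}^2,
\]
the second quadratic form is at most $1+48A/N$ times the first. This proves the second claim. The third follows from \eqref{reg} and $2d_{k+1}\le2c_k$.
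\end{proof}

The dual of $Z_k$ is a coalescent at a single site, with measure $2d_k\delta_0+\Lambda_k$, from which each family emigrates for good at rate $c_k$. All families get independent types from $\theta$ (see \cite[Sections~2.1.3 and~2.3]{GHKK14}). Let $\CG_k$ be its generator. A given pair stays present and unmerged for an exponential time of rate $a_k$, and merges with probability $b_k/a_k$.

We compare this with the dual of $X^{[k]}$, now in the time units of $X^{[k]}$. Put $\tilde b_k=2\td_k+\lambda_k$. For at most $n$ walkers we have three bounds.
\begin{itemize}
\item[(D1)] Block events of level $\ge1$ and migration of level $\ge2$ hit the walkers at total rate at most $2n(\tc_k-c_k)$. We call these events \emph{rare}.
\item[(D2)] Contacts of level $0$ involving a walker whose digit $0$ has been drawn uniformly occur at expected rate at most $n^2\tilde b_k/N$, by Lemma~\ref{L.unif}.
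\item[(D3)] At one site, the merger rates for $\Gamma_k$ and for $2d_k\delta_0$ differ in total by at most $Cn^3(\td_k/N+\td_k-d_k)$.
\end{itemize}
For (D3), recall that $\Gamma_k$ has mass $2\td_k$ and is carried by $[0,1/N]$. So each binary merger has a rate between $2\td_k(1-n/N)$ and $2\td_k$, and larger mergers have total rate at most $n^3\td_k/N$.

\subsection{Proof of Theorem~\ref{T3}}
(a) At the final time, two given walkers share a site with probability at most $N^{-k}$. So replacing the i.i.d.\ state by the constant state $\theta$ costs at most $n^2/N$. Replacing $Y^{(k)}$ by $X^{[k]}$ costs at most $Cn^4/N$, by Theorem~\ref{T1}.

In the dual of $X^{[k]}$, declare that a family emigrates at its first migration of level $1$. We can couple this dual with that of $Z_k$ until a discrepancy of type (D1), (D2) or (D3) occurs. The expected rate of discrepancies is at most $Cn^3a_k\delta_k$, which proves the bound. The last claim follows from Lemma~\ref{L.coef}.

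\smallskip\noindent
(b) Let $f\in C(E)$ with $|f|\le1$, and suppose that $\delta_k\le1$. In the dual of $X^{[k]}$, two walkers neither move nor merge before time $s/a_k$ with probability at least $1-Cs$. By Theorem~\ref{T1} with $n\le2$, for \emph{every} deterministic initial state,
\[
\E\big[\langle Y^{(k)}_0(s/a_k)-Y_0^{(k)}(0),f\rangle^2\big]\le C(s+1/N).
\]
By the strong Markov property of $X$, the same bound holds for increments after any bounded stopping time. A bounded sequence of real c\`adl\`ag processes is tight if its increments over vanishing time spans after bounded stopping times tend to zero in probability (Aldous~\cite{A78}). As $E$ is compact, tightness of all evaluations $\langle\cdot,f\rangle$ implies tightness in $D([0,\infty),\CP(E))$ (Jakubowski~\cite{J86}). So the processes $Y_0^{(k)}(\cdot/a_k)$ are tight, and so, by the same estimate, are the processes $Z_k(\cdot/a_k)$.

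Along any subsequence on which both converge, part (a) shows that the limits have the same mixed moments outside a countable set of times. They therefore have the same law.

\smallskip\noindent
(c) Let $f_N(t)$ and $f(t)$ be the probabilities that two lineages have merged by macroscopic time $t$, in the duals of $Y^{(k)}_0$ and $Z_k$. The two sample laws at time $t$ are at distance $C_\theta|f_N(t)-f(t)|$, with $C_\theta>0$. Let $\tau$ be an independent exponential time with rate $2N$. Then
\[
\E f(\tau)=\frac{b_k}{a_k+2N}=\frac{d_k+\mu_k+o(1)}N .
\]
On the other hand, $\E f_N(\tau)$ is at least the probability of a contact before $\tau$ and before any event of level $>k$. This equals $p_k$ for the model in which $c_k$ is replaced by $c_k+N$.

In that model, as $N\to\infty$, we have $N^kR_k\sim2N$, $\tc_{k-1}\to c_{k-1}+1$, and $\tc_l\to c_l$ for $l<k-1$. By Lemma~\ref{L.two},
\[
\E f_N(\tau)\ge\frac{d_k'+\mu_k+o(1)}N,
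\]
where $d'_k$ is given by \eqref{drec} with $c_{k-1}+1$ in place of $c_{k-1}$. Since $d_k>0$, we have $d_k'>d_k$. As $\P(\tau>1)=\eee^{-2N}$, the claim follows.\qed

\section{Multi-scale analysis}\label{s.T4}

In this section $C$ may depend on $n$ and $A$. By Lemma~\ref{L.coef}, we have $b_k\le\tilde b_k\le Cb_k$ and $\ve_{k+1}\le Cb_k/(a_kN)$, and the sequence $a_kN^{-k}$ is non-increasing. The rate in (D1) is at most $Ca_k/N$, and the rates in (D2) and (D3) are at most $Cb_k/N$.

We first take the constant initial state $\theta$. Fix a test function with values in $[0,1]$. Its expectation given the dual is then a function $\Phi(\pi)$ of the final partition $\pi$ into families.

\subsection{One step of the interaction chain}
Consider the dual of $X^{[k]}$. Let $\sigma$ list the families and their $1$-blocks, and let $I$ be a set of families that $\sigma$ places in $B_1$. Start the families in $I$ at the origin, and give the others independent uniform digits of index $0$. Let $W_s(I,\sigma)$ be the expectation of $\Phi$ at time $s$.

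Let $\CG_k$ act on $(I,\sigma)$ by merging families in $I$ and by removing families from $I$. Let $W^*_s(I,\sigma)$ be the mean of $W_s(\emptyset,\sigma')$, where $(\emptyset,\sigma')$ is the state in which this chain is absorbed.

\begin{lemma}\label{L.step}{\bf [One step]}
\[
|W_s-W_s^*|\le C\,\frac{b_k}{a_k}\Big(\frac1N+\eee^{-a_ks}\Big).
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Put $\Delta_s(I,\sigma)=W_s(I,\sigma)-W_s(\emptyset,\sigma)$ and $\Delta^*_s(I,\sigma)=W^*_s(I,\sigma)-W_s(\emptyset,\sigma)$. If $|I|\le1$, both vanish, by invariance under translations in $B_1$.

Couple the systems started from $(I,\sigma)$ and $(\emptyset,\sigma)$ by using the same randomness. Their partitions agree unless, in one of them, a walker in $I$ has a contact of level $0$ before its first migration. Hence $|\Delta_s|\le C\min(1,\tilde b/c)\le Cb/a$.

Now apply the backward equation to both terms of $\Delta_s$.
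\begin{itemize}
\item Migration of level $1$ removes a family from $I$ at rate $c$, and has no effect on the law of the other families.
\item Mergers at a site give the merger part of $\CG W_s$, up to an error $Cb/N$, by (D2) and (D3).
\item A rare event changes $\sigma$ in the same way in both terms, and removes the families it hits from $I$. So rare events contribute at most $C(a/N)\sup|\Delta_s|\le Cb/N$.
\end{itemize}
Thus $\partial_s\Delta_s=\CG W_s+O(b/N)$.

Similarly $|\partial_sW_s(\emptyset,\cdot)|\le Ca/N$. The $\CG$-chain has a merger with probability at most $n^2b/a$. Therefore $|\partial_s\Delta_s^*|\le Cb/N$ and $|\Delta_0^*|\le Cb/a$. Since $\CG W^*_s=0$, the difference $\Theta_s=W_s-W_s^*=\Delta_s-\Delta_s^*$ satisfies
\[
\partial_s\Theta_s=\CG\Theta_s+O(b/N),\qquad|\Theta_0|\le Cb/a,\qquad\Theta_s=0\ \text{ if }|I|\le1 .
\]
The $\CG$-chain has $|I|\ge2$ at time $s$ with probability at most $n^2\eee^{-as}$. Duhamel's formula gives the claim.
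\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
Sample individual $i$ from level $k_i\le j+1$. Call a family \emph{active at stage $k$} if it contains some $i$ with $k_i\le k$. Let $\pi_0$ be the partition into singletons. Obtain $\pi_{k+1}$ from $\pi_k$ by running $\CG_k$ on the active families until all have emigrated. By duality for the equilibria $\nu^k_y$, the expectation of the test function under $M^{(j)}$ is $\E\Phi(\pi_{j+1})$.

Let $V_k(\pi)$ be the expectation of $\Phi$ in the dual of $X^{[k]}$ at time $tN^{-k}$, started from the partition $\pi$. Here the active families start at the origin, and each other walker $i$ starts uniformly in $B_{k_i-k}$. The expectation of the test function under $X(t)$ is $V_0(\pi_0)$. We pass from $V_0$ to $V_{j+1}$ by two kinds of steps.

\para{At least two active families.} Apply Lemma~\ref{L.step}, and then Theorem~\ref{T1}(a) to $X^{[k]}$ with one step. Since $a_kN^{-k}t\ge s$ for $k\le j$,
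\[
\big|V_k(\pi_k)-\E[V_{k+1}(\pi_{k+1})\mid\pi_k]\big|\le C\frac{b_k}{a_k}\Big(\frac1N+\eee^{-s}\Big).
\]
Such a stage produces a merger with conditional probability at least $b_k/a_k$, and at most $n-1$ stages produce a merger. So the expected sum of these errors is at most $C(1/N+\eee^{-s})$, whatever the value of $j$.

\para{At most one active family.} Let $k'$ be the next level in $\{k_1,\dots,k_n,j+1\}$. Then $\pi_{k'}=\pi_k$. By translation invariance, we may start the active family, if there is one, uniformly in $B_{k'-k}$. Theorem~\ref{T1}(a), applied to $X^{[k]}$ with $k'-k$ steps, gives $|V_k(\pi_k)-V_{k'}(\pi_k)|\le C/N$. There are at most $n+1$ steps of this kind.

\medskip
Adding up, we obtain
\begin{equation}\label{tele}
|V_0(\pi_0)-\E V_{j+1}(\pi_{j+1})|\le C(1/N+\eee^{-s}).
\end{equation}

\noindent
(a) In the dual of $X^{[j+1]}$, a pair has contacts at rate at most $Ca_{j+1}\le Ca_j$. Hence $|V_{j+1}-\Phi|\le Ca_jtN^{-j-1}=Cs/N$. Together with \eqref{tele}, this proves (a) for the constant state.

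An i.i.d.\ state gives the same sample law unless two families share a site at time $t$. For a given pair of walkers, either both started at the origin and have neither moved nor merged, or one of them has a uniform digit of index $0$. So the probability is at most $\eee^{-a_0t}+2/N\le\eee^{-s}+2/N$.

\smallskip\noindent
(b) By \eqref{heat}, the probability that two walkers share a site tends to zero as $t\to\infty$. The partition can only coarsen, so it converges. Hence all moments converge, and $X(t)$ has a limit in law that depends only on $\theta$. Fix $j\ge\max_ik_i$ and let $t\to\infty$ in \eqref{tele}. It remains to show that $\E|V_{j+1}(\pi_{j+1})-\Phi(\pi_{j+1})|\to0$ as $j\to\infty$, where $V_{j+1}$ now refers to $t=\infty$.

If $\sum_kb_k/a_k=\infty$, then $\pi_{j+1}$ consists of a single family with probability tending to one. On that event $V_{j+1}=\Phi$.

If $\sum_kb_k/a_k<\infty$, then $\sum_k\tm_k<\infty$ and $q_k\to0$. Apply Lemma~\ref{L.two} to $X^{[j+1]}$ and let the upper level tend to infinity. This shows that two walkers started at the origin never have a contact with probability $\prod_{l>j}(1+\tm_l)^{-1}$. This product tends to one as $j\to\infty$, so $V_{j+1}-\Phi\to0$ uniformly.\qed

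\end{document}
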